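\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill $\underline{Q.E.D.}$\par\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\title{The Kuranishi spaces of surfaces\\ with $K^2=7$ and $p_g=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Complex surfaces of general type with $p_g=4$ have been a test case for the theory of moduli since Chapter VIII of Enriques' book \cite{En}. For $K^2=5$ the local and global structure of the moduli space was found by Horikawa \cite{Ho1}: two components of dimension $40$ cross along a divisor. The case $K^2=6$ is studied in \cite{Ho2} and \cite{BCP2}.

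For $K^2=7$, the surfaces whose canonical system is base point free form an irreducible open set of dimension $36$ (Ciliberto \cite{Ci}, Catanese \cite{Ca1}). Those with base points were studied by Zucconi \cite{Zu} and Bauer \cite{Ba}. According to \cite{Ba} there are three irreducible components, of dimensions $36$, $36$, $38$, and the first two intersect. The problem of how the various families fit together is raised in \cite{BCP1}, \cite{BCP2} and \cite{BCP3}.

Bauer, Catanese and Pignatelli \cite{BCP1} treated one family, the surfaces with one base point and birational canonical map. They wrote the canonical ring in extrasymmetric format and gave a one-parameter deformation of it which removes the base point.

Our aim is to determine the full deformation space of every surface with $K^2=7$ and $p_g=4$. In particular we decide exactly when the base points can be removed. The answer corrects the accepted picture: there are \emph{four} irreducible components. One of them is everywhere non reduced, of multiplicity three, although its general surface is smooth with ample canonical bundle. Our proofs do not use the classification in \cite{Ba}, and they need no computer calculation.

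\medskip
The paper is arranged as follows. Section 1 contains some general tools, and shows that each surface belongs to exactly one of five types.
\begin{itemize}
\item[(0)] $|K|$ is base point free.
\item[(I)] $|K|$ has one simple base point, and the canonical map is birational onto a sextic or of degree $2$ onto a cubic.
\item[(T)] $|K|$ has one simple base point, and the canonical map has degree $3$ onto a quadric.
\item[($\alpha$)] The canonical map has degree $2$ onto a quadric, and there is a pencil of curves of genus $2$.
\item[($\beta$)] The canonical map has degree $2$ onto a quadric, and there is no such pencil.
\end{itemize}

In section 2 we show that a single base point always lies on a curve of genus one with self-intersection $-1$. By contracting this curve we prove that surfaces of type (I), which include those of \cite{BCP1}, are unobstructed.

Section 3 deals with type (T). Let $\cP\subset\C[g,\xi,u,v]$ be the subring generated by
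$$
A_i=g^{1-i}\xi^iu^2\ (0\le i\le1),\quad B_i=g^{2-i}\xi^iuv\ (0\le i\le2),\quad C_i=g^{3-i}\xi^iv^2\ (0\le i\le3).
$$
This is the anticanonical ring of the Hirzebruch surface $\mathbb{F}_1$, but we grade it by giving degree $i+1$ to $A_i$, $B_i$, $C_i$. Let $y$ be a further variable of degree $1$.

\begin{theo}\label{ring}
The canonical ring of a surface of type {\rm(T)} is $\cP[y]/(F)$, where $F$ is homogeneous of degree $4$ and monic in $y$. Let $a$ be the coefficient of $yB_2$ in $F$. A general $F$, and also a general $F$ with $a=0$, defines a smooth surface of type {\rm(T)} with ample canonical bundle.
\end{theo}

We then compute the deformations of these rings. Section 4 treats the types $(\alpha)$ and $(\beta)$, and completes the proof of our main result.

\begin{theo}\label{main}
Let $X$ be the canonical model of any minimal surface of general type with $K^2=7$ and $p_g=4$. Its Kuranishi space $\Def(X)$ is the germ given in the following table, where $t,s$ are two of the coordinates of $\C^{37}$.
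\begin{center}
\begin{tabular}{l|l}
type of $X$ & $\Def(X)$\\ \hline
{\rm(0)} or {\rm(I)} & $\C^{36}$\\
{\rm(T)}, $a\neq0$ & $\{t^3=0\}\subset\C^{37}$\\
{\rm(T)}, $a=0$ & $\{t^3s=0\}\subset\C^{37}$\\
$(\alpha)$, the quadric is smooth & $\C^{36}$\\
$(\alpha)$, the quadric is a cone & $\{ts=0\}\subset\C^{37}$\\
$(\beta)$ & $\C^{38}$
\end{tabular}
\end{center}
\end{theo}

In section 5 we draw the global conclusions. Let $\MM$ be the moduli stack of these canonical models. Let $\MM_T,\MM_\alpha,\MM_\beta$ be the loci of the corresponding types, and $\MM_0$ the closure of the locus of type (0).

\begin{theo}\label{global}
1) A surface whose canonical system has base points has small deformations with base point free canonical system if and only if it is of type {\rm(I)}, or of type {\rm(T)} with $a=0$, or of type $(\alpha)$ over a cone.

2) $\MM$ has exactly four irreducible components, $\MM_0$, $\MM_T$, $\MM_\alpha$, $\MM_\beta$. Their dimensions are $36,36,36,38$ and their multiplicities are $1,3,1,1$. With its reduced structure each of them is a smooth stack.

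3) With these structures $\MM_0$ meets each of $\MM_T$ and $\MM_\alpha$ transversally along a nonempty divisor, and there are no other intersections. In particular $\MM$ has two connected components.
\end{theo}

Since part 2) disagrees with \cite{Ba}, we also give in remark \ref{count} an elementary parameter count, which shows that $\MM_T$ cannot be contained in $\MM_0$. In Catanese's examples \cite{Ca2} the moduli space is non reduced because of singular points of the canonical model, and Vakil \cite{Va} showed that non reduced components also occur with $K$ ample. Here the cause is the obstructed deformation of the cone over $\mathbb{F}_1$ found by Altmann \cite{Al}. Altmann's cones have been used in a similar spirit for Fano varieties, see \cite{Pe}.

\section{Base points, double points and obstructions}

Throughout, $S$ is a minimal surface of general type with $K^2=7$ and $p_g=4$, $X$ is its canonical model and $R$ its canonical ring. By \cite{De} we have $q(S)=0$. Hence $H^1(X,\omega_X^n)=0$ for all $n$, the ring $R$ is Gorenstein with $\omega_R=R(1)$, and $\dim R_n=5+7\binom n2$ for $n\ge2$.

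\begin{prop}
$S$ is of one of the types {\rm(0), (I), (T)}, $(\alpha)$, $(\beta)$.
\end{prop}

\begin{pf}
Suppose that $|K|$ is composed with a pencil $|\Phi|$. Then $3K\Phi\le7$, and the index theorem gives $\Phi^2=0$, $K\Phi=2$. But a canonical pencil of genus $2$ requires $K^2\ge4p_g-6$ (\cite{Xi}, \S5). So the canonical image is a surface $\Sigma$.

Let $d$ be the product of $\deg\Sigma$ and the degree of the canonical map. If $|K|$ has a fixed part, then $d\le5$ because canonical divisors are $2$-connected. Thus $d=7$ gives type (0), and $d=6$ means that the base scheme is one reduced point, which gives (I) or (T). Let $d\le5$. If the map were birational, the four independent adjoints would force $\Sigma$ to be a quintic with rational double points, and $K^2=5$. So both degrees equal $2$.
\end{pf}

For a normal projective local complete intersection surface $Z$ we write $\Omega_Z$ for the sheaf of K\"ahler differentials, which is torsion free, and we set
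$$
T^i_Z=\Ext^i(\Omega_Z,\OO_Z),\qquad W(Z)=H^0(Z,\Omega_Z\otimes\omega_Z)=(T^2_Z)^*.
$$
We use the following standard facts.
\begin{itemize}
\item[(a)] $T^0_X=0$ and $\dim T^1_X-\dim T^2_X=10\chi-2K^2=36$ (cf. \cite{BW}). The space $\Def(X)$ is the zero scheme of an $\mathrm{Aut}(X)$-equivariant map germ $T^1_X\to T^2_X$ without linear part.
\item[(b)] The Kuranishi family is universal at all nearby points, and the automorphism group of a nearby fibre is its stabilizer in $\mathrm{Aut}(X)$.
\item[(c)] If $S\to\hat X\to X$ is a partial resolution, then $W(X)\subset W(\hat X)$ by pull back.
\item[(d)] Since all $H^1(\omega_X^n)$ vanish, infinitesimal deformations of $X$ correspond to graded deformations of $R$.
\end{itemize}

Type (0) is well understood (\cite{Ca1}; \cite{BCP1}, section 4). We recall why it is unobstructed.

\begin{prop}\label{free}
If $X$ is of type {\rm(0)}, then $\Def(X)$ is smooth of dimension $36$.
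\end{prop}

\begin{pf}
The quotient $\bar R$ of $R$ by three general linear forms is Gorenstein with Hilbert function $(1,1,3,1,1)$. Let $y$ span $\bar R_1$. The canonical image is a septic, so $y^2\ne0$, and by duality $y^2\bar R_2\neq0$. Hence $R$ has six generators and codimension $3$. By \cite{BE} every graded deformation of $R$ is given by the Pfaffians of a skew matrix, and it extends by lifting the entries. The dimension is $36$ by \cite{Ca1}.
\end{pf}

We need a partial resolution of certain double points. Let $p(x)$ be a monic polynomial of degree $k$ with roots near $0$, and let
$$f=\sum_{i=0}^3c_i(x,y)\,y^ip(x)^{6-2i},\qquad c_3\ \hbox{a unit}.$$
The substitution $y=\lambda^2\bar y$, $z=\lambda^3\bar z$ defines the following modification of $\{z^2=f\}$:
\begin{equation}\label{blow}
\Big\{p(x)=\lambda\bar p,\ \ \bar z^2=\sum c_i(x,\lambda^2\bar y)\,\bar y^i\bar p^{\,6-2i},\ \ (\bar p,\bar y,\bar z)\ne0\Big\}\Big/\,\C^* .
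\end{equation}
Here $(x,\lambda,\bar p,\bar y,\bar z)$ have weights $(0,-1,1,2,3)$. The action is free, so the construction gives flat families when $p$ and the $c_i$ vary. Put $\Delta=\{\lambda=0\}$. The relative canonical divisor is $-\Delta$. It is relatively ample, and $\Delta^2=-k$.

\begin{lemma}\label{double}
Let $X'$ be a normal projective surface with only double points, whose minimal resolution is $S$. Assume that
$$k:=K_{X'}^2-K_S^2=\chi(\OO_{X'})-\chi(\OO_S)\le2 .$$
Let $z^2=f$ be an equation of $X'$ at a non rational singular point $o_i$. Then in suitable coordinates $x,y$ the function $f$ has the above form with $p=x^{k_i}$, and $\sum k_i=k$. The modifications (\ref{blow}) give a surface $\hat X$ with rational double points whose minimal resolution is $S$.
\end{lemma}

\begin{pf}
Suppose that $f$ has multiplicity $2r$ or $2r+1$ with $r\ge2$. Blowing up the plane and normalizing the double cover, we get $X_1\to X'$ with $K_{X_1}$ relatively ample and
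$$K_{X_1}^2=K_{X'}^2-2(r-1)^2,\qquad \chi(\OO_{X_1})=\chi(\OO_{X'})-\tbinom r2 .$$
On a common resolution, the difference $D=K_{X_1}-K_S$ of the pull backs is exceptional over $X'$, and it is effective by the negativity lemma. So $K_S^2=K_{X_1}^2-2DK_{X_1}+D^2\le K_{X_1}^2$, with equality only if $D=0$. This forces $r=k=2$ and $D=0$. Then $X_1$ has canonical singularities and $\chi(\OO_{X'})-\chi(\OO_S)=1$, a contradiction.

Hence $f$ has multiplicity $3$, and up to a unit $f=y^3+b_4(x)y+b_6(x)$. Take $k_i$ maximal with $x^{4k_i}|b_4$ and $x^{6k_i}|b_6$. The chart $\bar p=1$ of (\ref{blow}) is then a minimal Weierstrass equation, and so has only rational double points. Near $\bar p=0$ the surface is $x^{k_i}=\lambda\bar p$. Since $K_{\hat X}$ is ample over $X'$, the minimal resolution of $\hat X$ is $S$, and $k=-\Delta^2=\sum k_i$.
\end{pf}

If $k=1$ there is one such point $o$, and $\pi:\hat X\to X'$ is induced by the blow up of $\C^3$ with weights $(1,2,3)$. The curve $\Delta$ is an integral sextic of genus one in $\PP(1,2,3)$. The ideal $\FF^n=\pi_*\OO(-n\Delta)$ is generated by the monomials in $x,y,z$ of weight $\ge n$. Let $J\subset\OO_{X',o}$ be the Jacobian ideal, so that $T^1_o=\OO_{X',o}/J$ is the space of first order deformations of the singularity.

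\begin{lemma}\label{descent}
Let $k=1$. If $T^1_{X'}\to\OO_{X',o}/(J+\FF^6)$ is surjective, then $W(\hat X)\subset W(X')$.
\end{lemma}

\begin{pf}
Restrict $\eta\in W(\hat X)$ to $X'\setminus\{o\}$. The obstruction to extending it over $o$ is a class $\partial\eta\in H^1_o(\Omega_{X'}\otimes\omega_{X'})=(T^1_o)^*$. Its image in $H^1(X',\Omega_{X'}\otimes\omega_{X'})=(T^1_{X'})^*$ is zero. So it suffices to show that $\partial\eta$ is killed by $\FF^6$, that is, that $h\eta$ extends over $o$ for each $h\in\FF^6$.

The weighted blow up $\hat V$ of $\C^3$ is smooth along $\hat X$, and the conormal sequence is
$$0\to\OO_{\hat X}(6\Delta)\to\Omega_{\hat V}|_{\hat X}\to\Omega_{\hat X}\to0 .$$
Tensor it with $\omega_{\hat X}(-6\Delta)$. As $R^1\pi_*\omega_{\hat X}=0$, the section $h\eta$ lifts to the middle term. Away from $o$ this lift is a section of the free sheaf $\Omega_{\C^3}|_{X'}\otimes\omega_{X'}$, and it extends over $o$ by normality.
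\end{pf}

In the presence of an involution, superscripts $\pm$ denote eigenspaces.

\begin{lemma}\label{plus}
Let $\gamma:Z\to Y$ be the quotient by an involution of a projective surface with rational double points. Assume that the branch divisor $B$ is Cartier, that $H^1(Y,\OO_Y(B))=0$, and that $\omega_Y$ and $\Omega_Y\otimes\omega_Y$ have no nonzero sections on the smooth locus of $Y$. Then $W(Z)^+=0$.
\end{lemma}

\begin{pf}
Write $\gamma_*\OO_Z=\OO_Y\oplus\OO_Y(-\delta)$, where $\delta$ is a Weil divisor with $2\delta\equiv B$. Then $Z$ is a Cartier divisor in $V=\mathrm{Spec}\bigoplus_{n\ge0}\OO_Y(-n\delta)$, with conormal sequence
$$0\to\gamma^*\OO_Y(-B)\to\Omega_V|_Z\to\Omega_Z\to0 .$$
The space $H^1(\omega_Z\otimes\gamma^*\OO_Y(-B))^+$ is dual to $H^1(\OO_Y(B))=0$. So each element of $W(Z)^+$ lifts to an invariant section of $\Omega_V|_Z\otimes\omega_Z$. On the smooth locus of $Y$ the sheaf $\gamma_*(\Omega_V|_Z\otimes\omega_Z)^+$ is an extension of $\omega_Y$ by $\Omega_Y\otimes\omega_Y$, so this lift vanishes there.
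\end{pf}

\section{Surfaces with one base point: from the base point to an elliptic singularity}

In this section the base scheme of $|K|$ is one reduced point $p$.

\begin{prop}\label{G}
There is an effective divisor $G$ through $p$ with $KG=1$, $G^2=-1$, $h^0(K-G)=3$, such that $K+G$ has degree $0$ on each component of $G$.

In type {\rm(T)} the quadric is a cone and $K\equiv2L+G$. Here $|L|$ is a pencil without fixed part, $L^2=LG=1$, and $L$ has degree $0$ on all $(-2)$-curves.
\end{prop}

\begin{pf}
We first find an effective $G'$ with $KG'=1$, $G'^2=-1$ and $h^0(K-G')=3$. Observe that if three independent canonical sections vanish on a divisor $G'>0$, then a fourth one cuts on $G'$ a subscheme of the base scheme. Hence $KG'\le1$, with equality if and only if $p\in G'$.

\emph{Type} (T). On the blow up of $p$, with exceptional curve $E$, the canonical class is the hyperplane class plus $2E$. If the quadric were smooth, the pull back of a line would have square $0$ and odd canonical degree, which is impossible. So it is a cone, and the planes through the vertex give $K\equiv2L+G'$ with $|L|$ a pencil without fixed part. Since $KG'=7-2KL$ is odd, $KG'=1$ and $3=KL=2L^2+LG'$. As $L^2$ is odd, $L^2=LG'=1$ and $G'^2=-1$.

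\emph{Type} (I). We use the vector bundle of Reider's method \cite{Re}. The products of canonical sections span a subspace of dimension $10$ in $H^0(2K)\cong\C^{12}$, and they vanish doubly at $p$. So there is a subscheme $\zeta$ of length $2$ at $p$ on which every bicanonical section through $p$ vanishes. Serre's construction gives a vector bundle
$$0\to\OO_S\to\mathcal{E}\to\mathcal{I}_\zeta(K)\to0,\qquad h^0(\mathcal{E})=4 .$$
The kernel of $\Lambda^2H^0(\mathcal{E})\to H^0(K)$ has dimension $\ge2$, so it contains a nonzero decomposable tensor. Thus $\mathcal{E}$ has a saturated subsheaf $\OO_S(M)$ with $h^0(M)\ge2$. Its map to $\mathcal{I}_\zeta(K)$ is nonzero and gives a divisor $G'\in|K-M|$ through $p$.

From $c_2(\mathcal{E})=2$ we get $MG'\le2$, and equality holds by $2$-connectedness. By Riemann--Roch $h^0(M)+h^0(G')\ge4$. If $h^0(G')\ge2$, the products of two pencils would give a quadric containing the canonical image. So $h^0(M)=3$. Then $KG'=1$ and $G'^2=KG'-MG'=-1$.

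\emph{Reduction.} Let $N$ be a $(-2)$-curve with $G'N<0$. Then $G'-N$ is effective and $(G'-N)^2=-3-2G'N$. By the index theorem $G'N=-1$, and we may replace $G'$ by $G'-N$. After finitely many steps we reach $G$ with $GN\ge0$ for all $(-2)$-curves. In type (T) no step is needed because $G'N=-2LN$ is even, and it follows that $LN=0$.

Write $G=\Gamma+Z$, with $\Gamma$ irreducible, $K\Gamma=1$, and $Z$ a sum of $(-2)$-curves. If $Z=0$ we are done. Otherwise $GZ\ge0$ gives $\Gamma Z\ge2$, so $G\Gamma\ge-3+2=-1$. Since $G\Gamma+GZ=-1$, we get $G\Gamma=-1$ and $GZ=0$.
\end{pf}

The divisor $H=K+G$ is nef with $H^2=8$, so the intersection form on the components of $G$ is negative definite. Since $-G$ is nef on these components and $G^2=-1$, the divisor $G$ is connected and is the fundamental cycle of its support. By Laufer (\cite{La}, theorems 3.4, 3.10, 3.13), a fundamental cycle of square $-1$ which is numerically equivalent to $-K$ on its components contracts to a Gorenstein double point $o$ of geometric genus one. Moreover $\OO_G(H)\cong\OO_G$ and $h^0(\OO_G)=1$.

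Let $g$ be an equation of $G$. Since $q=0$,
\begin{equation}\label{xi}
H^0(H)=g\,H^0(K)\oplus\C\,\xi,\qquad \xi\ \hbox{nowhere zero on } G .
\end{equation}
As $p\in G$, the system $|H|$ is base point free. Let $R'=\bigoplus H^0(nH)$ and $X'=\mathrm{Proj}\,R'$. Then $\omega_{X'}=\OO(1)$, $\chi(\OO_{X'})=6$, and the singularities other than $o$ are rational double points. Lemma \ref{double} applies with $k=1$, and $G$ is the pull back of $\Delta\subset\hat X$. The canonical ring is recovered as $R_n=H^0(X',\FF^n(n))$.

\medskip
For the rest of this section $S$ is of type (I). Choose a basis $y_0,\dots,y_3$ of $H^0(K)$ with $y_1,y_2,y_3$ vanishing on $G$, and put $x_i=gy_i$.

\begin{lemma}\label{ci}
$X'$ is a complete intersection $Q_1=Q_2=F=0$ of type $(2,2,4)$ in the smooth locus of $\PP(1^5,2)$, with coordinates $x_0,\dots,x_3,\xi,w$. Either $Q_2=w$ and $Q_1,F$ do not involve $w$, or $Q_1$, $Q_2$, $F-w^2$ do not involve $w$. The threefold $V=\{Q_1=Q_2=0\}$ is smooth at $o$. Moreover $W(X')=0$ and $\dim T^1_{X'}=44$.
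\end{lemma}

\begin{pf}
We have $h^1(\OO_{X'})=0$, because $\chi=6$ and $h^0(\omega_{X'})=5$. Mumford's vanishing theorem and duality give $H^1(\OO_{X'}(n))=0$ for all $n$. So $R'$ is Gorenstein, and its quotient $\bar R$ by three general linear forms has Hilbert function $(1,2,2,2,1)$.

The image $\Sigma'$ of $X'$ in $\PP^4$ has degree $8$ or $4$. The number $\nu\ge1$ of independent quadrics containing it is the dimension of the kernel of $S^2\bar R_1\to\bar R_2$. If $\nu\ge2$, then $\Sigma'$ is a complete intersection of two quadrics, and $\bar R_1$ generates a complete intersection algebra with Hilbert function $(1,2,1)$. In either case no nonzero $l\in\bar R_1$ satisfies $l\bar R_1=0$. By duality $\bar R_1\bar R_2=\bar R_3$ and $\bar R_1\bar R_3=\bar R_4$.

If $\nu=1$, then $R'$ is Gorenstein of codimension $2$, hence a complete intersection of type $(2,4)$. If $\nu=2$, write $\bar R_2=\langle e,w\rangle$ with $e\in\bar R_1^2$. Then $e^2=0$, so $ew$ spans $\bar R_4$, and there is a quartic relation monic in $w$. The resulting complete intersection has length $8$, so it is $\bar R$. We lift the relations and complete the square.

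A quadric through $\Sigma'$ which is singular at the image of $o$ does not involve $\xi$, so it would contain the canonical image of $S$. Hence $V$ is smooth at $o$.

By the conormal and Euler sequences and the vanishing of $H^1(\OO_{X'}(n))$, the space $W(X')$ is the space of linear relations among $x_0,\dots,x_3,\xi$, which is zero. Also $T^0_{X'}=0$, since vector fields lift to $S$. So $\dim T^1_{X'}$ equals $10\cdot6-2\cdot8=44$, as for a smooth complete intersection.
\end{pf}

Put $\xi=1$, and let $\mathcal{Q}\subset\OO=\OO_{X',o}$ be the space of forms of degree $4$. Deforming $F$, we see that the image of $T^1_{X'}$ in $\OO/J$ contains the image of $\mathcal{Q}$.

\begin{lemma}\label{surj}
$\mathcal{Q}+J+\FF^6=\OO$.
\end{lemma}

\begin{pf}
We have $x_0\in\FF^1\setminus\FF^2$ and $x_1,x_2,x_3\in\FF^2$. The point $p$ is the zero of $y_0$ on $\Delta$. Since the base scheme is reduced, one of the $y_i/g$ with $i\ge1$, say $y_1/g$, is nonzero at $p$. Thus $x_0^2,x_1$ is a basis of $\FF^2/\FF^3$.

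If $\zeta\in\FF^3$ and $x_0,x_1,\zeta$ generate the maximal ideal, then their monomials of weight $\le5$ form a basis of $\OO/\FF^6$. Take first $\zeta=z\in J$. All the monomials $x_0^ix_1^j$ of weight $\le5$ lie in $\mathcal{Q}$, except possibly $x_0^5$. So we only have to show that $x_0^5\in\mathcal{Q}+J+\FF^6$.

If a linear combination $x'$ of $x_1,x_2,x_3$ is congruent to $x_0^2$ modulo $\FF^3$, then $x_0^5\equiv x_0^3x'$ modulo $\FF^6$ and we are done. Otherwise we may assume that $x_2,x_3\in\FF^3$. Also $w\in\FF^3$, since either $w=0$ or $w\in J\subset\FF^3$. As $1,x_0,x_0^2,x_1$ are independent modulo $\FF^3$, they do not occur in $Q_1$, $Q_2$. Hence $V$ contains the line
$$\ell=\{x_1=x_2=x_3=w=0\}.$$

Now choose $\zeta\in\{x_2,x_3,w\}$ so that $x_0,x_1,\zeta$ are local coordinates on $V$. Then $\ell$ is the $x_0$-axis, and all the monomials of weight $\le5$ other than $x_0^5$ lie in $\mathcal{Q}$. In these coordinates $F$ has weight $\ge6$. As $F|_\ell$ has degree $\le4$, we get $\ell\subset X'$.

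The ideal $J$ is generated by the $3\times3$ minors of the Jacobian matrix of $Q_1,Q_2,F$, and these have degree $\le5$. Since $X'$ is normal, one of them does not vanish identically on $\ell$, and so vanishes at $o$ to some order $n\le5$ along $\ell$. Its product with $x_0^{5-n}$ is an element of $J$ in which $x_0^5$ has a nonzero coefficient.
\end{pf}

\begin{prop}\label{typeI}
If $X$ is of type {\rm(I)}, then $T^2_X=0$, and $\Def(X)$ is smooth of dimension $36$. The surfaces of type {\rm(I)} depend on at most $35$ moduli.
\end{prop}

\begin{pf}
By lemmas \ref{descent}, \ref{ci} and \ref{surj}, $W(X)\subset W(\hat X)\subset W(X')=0$.

Consider a family of type (I) with $n$ moduli. After a generically finite base change and shrinking, the surfaces $X'$, the points $o$ and the coordinates $x,y,z$ (to any finite order) vary in a family. Since $X'$ determines $X$, its Kodaira--Spencer map has rank $n$ at a general point. The local equations keep weight $\ge6$, so the image lies in the kernel of the surjection $T^1_{X'}\to\OO/(J+\FF^6)$. Now $\dim\OO/\FF^6=16$. The generators of $J$ have weights at least $3,4,5$, so the image of $J$ has dimension at most $4+2+1$. Hence $n\le44-9$.
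\end{pf}

\section{Triple covers of the quadric cone: the canonical ring and its deformations}

\subsection{The canonical ring}

The ring $\cP$ is spanned by the monomials $g^j\xi^iu^kv^l$ with $2(i+j)=k+3l$. Such a monomial is a product of $n=(k+l)/2$ generators and has degree $n+i$. The ring is normal and Gorenstein of dimension $3$, with an isolated singularity, and $\omega_\cP=B_1\cP\cong\cP(-2)$. The monomials of degree $d$ correspond to the pairs $(n,k)$ with $n\le d$ and $0\le k\le\min(2n,4n-d)$. Hence
$$\dim\cP_d=1,3,8,14,22\quad(d=0,\dots,4),\qquad \dim\cP_d\sim\tfrac78d^2 .$$
For a quartic $F$ monic in $y$ we put $R_F=\cP[y]/(F)$. This ring is Gorenstein with canonical module $R_F(1)$.

\medskip
\noindent{\it Proof of theorem \ref{ring}.}
Let $S$ be of type (T). By proposition \ref{G}, $L$ descends to a line bundle on $\hat X$, of degree $1$ on the integral genus one curve $\Delta$. So $H^0(L)$ has a basis $u,gv$, with $v\in H^0(L-G)$. The divisors of $u$ and $v$ have no common component, and $L(L-G)=0$, so they are disjoint.

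With $\xi$ as in (\ref{xi}), the expressions $A_i,B_i,C_i$ are sections of $(i+1)K$ without common zeros. So $R$ is finite over $\cP$, and $\cP\to R$ is injective by dimension. Since $\dim R_d\sim\frac72d^2$, the rank is $4$.

Complete $A_0,B_0,C_0$ to a basis of $R_1$ by an element $y$. The field generated by $R_1$ has index $3$ in the fraction field of $R$, and the one generated by $\cP$ has index $4$. Hence $\cP$ and $y$ generate the whole field. As $\cP$ is normal, the minimal polynomial of $y$ is a monic quartic $F\in\cP[y]$, and $R_F\subset R$ is finite and birational. The conductor $\mathrm{Hom}(R,R_F)\cong\omega_R(-1)\cong R$ contains a nonzero element of degree $0$. Therefore $R=R_F$.

For the existence, note that $\mathrm{Proj}\,\cP[y]$ minus its vertex is the quotient of $\{(g,\xi)\ne0,\ (u,v)\ne0\}\subset\C^5$ by $(\C^*)^2$, where $g,\xi,u,v,y$ have weights
$$(0,1),\quad(2,2),\quad(1,0),\quad(1,-1),\quad(2,1).$$
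The action is free except over the two points $g=y=uv=0$. The monomials $y^4,A_0^4,C_0^4,A_1^2,C_3$ have no common zero. So a general linear combination $F$ of them, which has $a=0$, defines a smooth surface missing these two points. Its canonical ring is $R_F$, whence $K^2=7$ and $p_g=4$. The base scheme $g=y=0$ is one reduced point, and $A_0C_0=B_0^2$, so the type is (T). These properties are open in $F$.
\hfill $\underline{Q.E.D.}$

\begin{rem}\label{count}
The surface determines $G$ and $L$. The sections $g,v,u,y,\xi$ are then chosen in vector spaces of dimensions $1,1,2,4,5$, and choices which differ by $(\C^*)^2$ give the same hypersurface. Since $\dim\cP[y]_4=48$, the surfaces of type (T) have $47-(13-2)=36$ moduli. So they cannot all be limits of the $36$-dimensional family of type (0).
\end{rem}

\subsection{An obstruction of order three}

After rescaling $y$, every $R_F$ is a small deformation of
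$$R_*=\cP\otimes\C[y]/(y^4).$$
The four-dimensional torus $\mathbb{T}$ of $\cP[y]$ acts on $R_*$. We call its characters \emph{weights}, and write them as Laurent monomials. We denote by $T^i$ the cotangent cohomology of a ring.

\begin{lemma}\label{T2}
$T^1(\cP)$ has dimension $1$ and weight $B_1^{-1}$. The space $T^2(\cP)$ has dimension $6$, with weights $(B_1e)^{-1}$ for $e=B_0,B_1,B_1,B_2,C_1,C_2$.
\end{lemma}

\begin{pf}
The first statement is Altmann's \cite{Al}. For an isolated Gorenstein toric threefold singularity given by an $N$-gon, $T^1$ has dimension $N-3$ and lies in the weight inverse to the generator of the canonical ideal. Here $N=4$.

Since $\cP$ has depth $3$ and an isolated singularity, $T^2(\cP)=\Ext^2(\Omega_\cP,\cP)$. By local duality this is dual to $B_1\cdot\mathrm{coker}(\Omega_\cP\to\Omega_\cP^{**})$. The nine generators are the lattice points of a quadrangle with vertices $A_0,A_1,C_3,C_0$ and interior point $B_1$. In the weight of a monomial $m$, the module $\Omega_\cP^{**}$ is the linear span of the smallest face of the cone containing $m$ (\cite{Da}, \S4). The image of $\Omega_\cP$ is the span of the exponents of the generators which divide $m$ in $\cP$.

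If $m$ is a generator, this gives the six weights listed. Let $m$ be a product of at least two generators. If $m$ is on a ray of the cone, there is no cokernel. If it is interior to a two-dimensional face, it is divisible by two different generators, and again there is none. If it is interior to the cone, it is divisible by $B_1e$ for some generator $e$. The relations
$$B_1A_0=A_1B_0,\quad B_1A_1=A_0B_2,\quad B_1B_0=A_0C_1,\quad B_1B_2=A_0C_3,$$
$$B_1^2=A_0C_2=A_1C_1,\quad B_1C_i=B_0C_{i+1}\ (i\le2),\quad B_1C_3=B_2C_2$$
show that $m$ is then divisible by three generators which are not collinear.
\end{pf}

By the K\"unneth formula, the degree zero part $T^1(R_*)_0$ has dimension $45$. There is one parameter $t$ of weight $B_1/y^2$. The other $44$ parameters are the coefficients of
\begin{equation}\label{Fc}
F=y^4+\sum c_m\,m\,y^{4-\deg m},\qquad m\in\cP\ \hbox{a monomial of degree } 2,3,4 .
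\end{equation}
The weight of $c_m$ is $y^{\deg m}/m$, and $a=c_{B_2}$.

Only one weight of $T^2(\cP)$ has degree $\ge-3$, namely $(B_0B_1)^{-1}$. So $T^2(R_*)_0$ has dimension $1$. By \cite{Ri} there is a $\mathbb{T}$-equivariant semiuniversal graded deformation of $R_*$. Its base ring is
$$\Lambda=\C[[t,c_m]]/(h),\qquad h\ \hbox{of weight } B_0B_1/y^3,$$
and we choose the coordinates so that the family over $t=0$ is (\ref{Fc}).

\begin{prop}\label{cubic}
$h=t^3s$, where $s\equiv\kappa a$ modulo $t$ for a constant $\kappa\ne0$.
\end{prop}

\begin{pf}
The exponent of $g$ in the weight is $3$ for $h$, $1$ for $t$, and $\le0$ for each $c_m$. Hence $h=t^3s$, with $s$ of weight $y^3/B_2$. Moreover $s|_{t=0}$ involves only those $c_m$ for which $m$ is free of $g$, that is $m=A_1,B_2,A_1^2,C_3$. The exponents of $y$ in their weights are $2,3,4,4$. Therefore $s|_{t=0}=\kappa a$.

Suppose that $\kappa=0$. Putting the other $c_m$ equal to zero, we get an equivariant flat deformation $\mathcal{R}$ of $R_*$ over $\C[t,a]/(t^4,a^2)$. Lift the generators to weight vectors, compatibly with (\ref{Fc}). Then $\mathcal{R}$ has a basis $t^ia^jy^km$, with $i,k\le3$ and $j\le1$, where each monomial $m$ of $\cP$ is written in a fixed way as a product of generators. The only basis element of weight $y^4$ is $ayB_2$, so $y^4=-ayB_2$. Put
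$$\epsilon=ty^2,\qquad\sigma=-t^2ay,\qquad\hbox{so that}\quad\epsilon^2=\sigma B_2 .$$
These elements have weights $B_1$ and $B_0$. The basis elements whose weight does not involve $y$ are, up to sign, $m$, $\epsilon m$, $\sigma m$, $\epsilon\sigma m$. Comparing weights we find constants $\mu,\mu',\gamma,\delta,\delta'$ such that
\begin{align*}
C_0C_2&=C_1^2,\quad C_1C_3=C_2^2, & (B_0+\delta\sigma)C_1&=(B_1+\delta'\epsilon)C_0,\\
B_2C_2&=(B_1+\mu\epsilon)C_3, & A_1C_3&=B_2^2,\\
A_0B_2&=(B_1+\mu'\epsilon)A_1, & A_0C_0&=B_0^2+\gamma\sigma B_0 .
\end{align*}
Changing the lifts of $B_0$ and $B_1$, we may assume that $\delta=\delta'=0$.

By flatness the nine generators are not zero divisors in $\mathcal{R}$, so we may invert them. With $\rho=C_1/C_0$, all the equations but the last give, in turn,
$$C_i=\rho^iC_0,\qquad B_1=\rho B_0,\qquad B_2=\rho(B_1+\mu\epsilon),$$
$$A_1C_1=(B_1+\mu\epsilon)^2,\qquad A_0C_2=(B_1+\mu\epsilon)(B_1+\mu'\epsilon).$$
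The last one gives $A_0C_2=B_1^2+\gamma\sigma\rho B_1$. Compare the two values of $A_0C_2$, substitute $\epsilon^2=\sigma\rho(B_1+\mu\epsilon)$, and multiply by $C_0$:
$$(\mu+\mu')\,\epsilon B_1C_0+(\mu\mu'-\gamma)\,\sigma B_1C_1+\mu^2\mu'\,\epsilon\sigma C_1=0 .$$
The three monomials have exact orders $1,2,3$ in $t$, so the three coefficients vanish. Thus $\mu=\mu'=\gamma=0$. Then $B_i=\rho^iB_0$ and $A_i=\rho^iB_0^2/C_0$, and all the relations of $\cP$ hold in $\mathcal{R}$. So $\mathcal{R}/(a)$ is the trivial deformation. This is absurd, because the direction $t$ is nonzero in $T^1(R_*)_0$.
\end{pf}

\begin{prop}\label{typeT}
Suppose that $R_F$ is the canonical ring of $X$. Then $\Def(X)$ is the hypersurface $t^3=0$ in $\C^{37}$ if $a\ne0$, and $t^3s=0$ if $a=0$.
\end{prop}

\begin{pf}
Translating $y$ by an element of $\cP_1$ does not change $a$, so we may take $F$ as in (\ref{Fc}). Rescaling $y$ makes all the $c_m$ arbitrarily small.

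Let $\mathcal{A}$ be the graded polynomial ring on our ten generators. Let $\mathcal{H}$ be the Hilbert scheme of its graded quotients with the Hilbert function of $R_*$ \cite{HS}. At each point, $\mathcal{H}$ is smooth over the functor of graded deformations of the corresponding ring. At $R_*$ we get a smooth formal map to $\mathrm{Spf}\,\Lambda$, which by versality we can choose to extend the given map on the family (\ref{Fc}).

Prime factorization of convergent power series is preserved by completion. So near $R_*$ the space $\mathcal{H}$ is an analytic hypersurface $t^3s=0$, with $t,s$ part of a coordinate system. On the family (\ref{Fc}) the function $t$ vanishes, and $s$ is $a$ times a unit. Hence the germ of $\mathcal{H}$ at $R_F$ has equation $t^3=0$ if $a\ne0$, and $t^3s=0$ if $a=0$. By (d) this germ is formally the product of $\Def(X)$ with a smooth germ. Thus $\Def(X)$ is a hypersurface with an equation of the same form.

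It remains to find its embedding dimension. In the exact sequence
$$0\to T^0(R)_0\to\mathrm{Der}(\mathcal{A},R)_0\to T_R\mathcal{H}\to T^1(R)_0\to0$$
each of the two middle terms has the same dimension for $R=R_*$ and $R=R_F$. The space $T^0(R_F)_0$ is spanned by the Euler derivation. The space $T^0(R_*)_0$ contains nine independent derivations: four from $\mathbb{T}$, then $gv\partial_u$, and $eg\partial_\xi$ for $e=y,A_0,B_0,C_0$. So $\dim T^1_X\le45-9+1=37$. Since $\Def(X)$ is singular, $T^2_X\ne0$, and equality follows from (a).
\end{pf}

\section{Double covers of a quadric}

Now the canonical map has degree $2$ onto a quadric. Its involution $\iota$ acts by $-1$ on $H^0(K)$.

\subsection{Surfaces with a genus two pencil}

Let $f:S\to\PP^1$ be a genus $2$ fibration with fibre $\Phi$ and relative canonical model $\hat X$. Then $\iota$ is the hyperelliptic involution. Put $D=K-\Phi$ and $E_n=f_*\OO_S(nD)$. For our invariants, the structure theorem of Catanese and Pignatelli (\cite{CP}, section 4) says the following.
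\begin{itemize}
\item $\deg E_1=0$, and there is an exact sequence $0\to S^2E_1\to E_2\to\OO_\tau\to0$, where $\tau$ is an effective divisor of degree $3$.
\item $Y=\hat X/\iota$ is the conic bundle in $\PP(E_2)$ determined by this sequence. The direct image of $\OO_Y(3)$ is $S^3E_2/E_2$.
\item $\hat X$ is given by $z^2=w$, with $z\in H^0(3D)$ and $w\in H^0(\OO_Y(3))$. Conversely such data, subject to open conditions, define a genus $2$ fibration.
\item Away from $\tau$ the fibres of $\hat X$ are sextics in $\PP(1,1,3)$. Near a point $r=0$ of $\tau$, the surface is given in $\PP(1,1,2,3)\times\C$ by $q(x_0,x_1)=re$, $z^2=w$. Here $q\ne0$ is a quadratic form, $e$ has degree $2$, and $w$ is monic in the variable of degree $2$.
\end{itemize}
Since $|K|$ is not composed with a pencil, either $E_1=\OO^2$ and the canonical image is smooth, or $E_1=\OO(1)\oplus\OO(-1)$ and it is a cone.

\begin{lemma}\label{nef}
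$D$ is nef, $\hat X=X$, $H^1(\OO_Y(3))=0$ and $h^0(\OO_Y(3))=34$.
\end{lemma}

\begin{pf}
An irreducible curve $\Gamma$ with $D\Gamma<0$ is horizontal and lies in $\{z=0\}$, where it has multiplicity one. So it meets a general fibre in Weierstrass points. It also lies in a member of $|D|\ne\emptyset$, and a canonical divisor of a genus $2$ curve contains at most one Weierstrass point. So $\Gamma$ is a section. Then $K\Gamma=0$, $\Gamma^2=-2$, and $-3=3D\Gamma\ge\Gamma^2$, which is absurd. Thus $D$ is nef, all $(-2)$-curves are vertical, and $\hat X=X$.

Suppose that $E_2$ has a quotient line bundle of negative degree. Then $E_1$ is not trivial, and the quotient kills $\OO(2)\oplus\OO\subset S^2E_1$. The corresponding section of $\PP(E_2)$ therefore lies in $Y$, contradicting the nefness of $D$. So $E_2$ is globally generated, and so is $S^3E_2/E_2$, which has rank $7$ and degree $27$.
\end{pf}

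By lemma \ref{plus} we get $W(X)^+=0$; its last hypothesis is checked on a general fibre of $Y$.

\begin{lemma}\label{minus}
$f_*(\Omega_{X/\PP^1}\otimes\omega_X)^-=0$. Consequently
$$W(X)=W(X)^-=H^0(f^*\Omega_{\PP^1}\otimes\omega_X)=H^0(E_1(-1)).$$
\end{lemma}

\begin{pf}
The involution acts trivially on $R^1f_*\omega_X$. So near a point $r=0$ of the base, a section of our sheaf lifts to $\eta\in f_*(\Omega_X\otimes\omega_X)^-$. All quadratic differentials of a smooth genus $2$ curve are invariant. Hence, if $\eta\ne0$, then $\eta=r^{-n}l\,dr$, where $l$ is part of a local basis of $f_*\omega_X$. We must show that $n\le0$.

Suppose that $n>0$. Then $l\,dr$ restricts to zero in $\Omega_X\otimes\omega_X|_{\Phi_0}$, where $\Phi_0=\{r=0\}$. Along a component of $\Phi_0$ of multiplicity $m$, the form $dr$ vanishes to order exactly $m-1$. So $l$ vanishes on every component of $\Phi_0$. This is possible only at a point of $\tau$ where $q=l^2$, up to a constant.

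Work at a point of $\Phi_0$ where $e=0$. There are $\mu,\nu\in\OO_{\Phi_0}$ with
$$l\,dr=\mu\,d(l^2-re)+\nu\,d(z^2-w)$$
in the cotangent bundle of the ambient space restricted to $\Phi_0$. The curve $l=z^2-w=0$ is reduced. Comparing the components along $\PP(1,1,2,3)$, we get $\mu l=\nu=0$ generically on $\Phi_0$, hence everywhere, as $\Phi_0$ is Cohen--Macaulay. So $\mu$ is a multiple of $l$. The coefficient of $dr$ gives $l=-\mu e$. By Nakayama's lemma $l=0$ in $\OO_{\Phi_0}$, which is false.
\end{pf}

\begin{prop}\label{alpha}
Let $X$ be of type $(\alpha)$. If the quadric is smooth, $\Def(X)$ is smooth of dimension $36$. If it is a cone, $\Def(X)=\{ts=0\}\subset\C^{37}$, and $\{t=0\}$ is the fixed locus of $\iota$. The locus $\MM_\alpha$ is irreducible of dimension $36$, and both cases occur.
\end{prop}

\begin{pf}
Let $E_1=\OO^2$. Then $T^2_X=0$. The data $\tau$, $E_2$, $\{w=0\}$ vary in an irreducible family of dimension $3+6+33$, and two sets of data give isomorphic fibrations exactly when they are equivalent under $PGL_2\times PGL_2$. A surface has finitely many automorphisms and genus $2$ pencils. So these surfaces have $36$ moduli, and $\iota$ acts trivially on $\Def(X)$.

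Let $E_1=\OO(1)\oplus\OO(-1)$. Deform it to the extension
$$0\to\OO(-1)\to E_{1,\lambda}\to\OO(1)\to0$$
with class $\lambda\in H^1(\OO(-2))=\C$. This deformation is trivial over an affine open set containing $\tau$, so $E_2$ and $Y$ deform along with it. By lemma \ref{nef} so does $w$. We get a family $X_\lambda$ of surfaces with involution, with $E_{1,\lambda}=\OO^2$ for $\lambda\ne0$. In particular $\MM_\alpha$ is irreducible.

By lemma \ref{minus} and (a), $\Def(X)$ is given in $T^1_X=\C^{37}$ by one anti-invariant equation $h$. So the fixed locus of $\iota$ is all of $(T^1_X)^+$. At $X_\lambda$ it has dimension $36$, by the first case. Thus there is exactly one anti-invariant coordinate $t$, and $h=ts$ with $s(0)=0$.

We claim that $s$ has nonzero derivative along the family $X_\lambda$. Let $\mathcal{X}$ be the restriction of the family to $A=\C[\lambda]/(\lambda^2)$. If the claim fails, all the partial derivatives of $h$ vanish in $A$. Then every tangent vector to $\Def(X)$ lifts to a derivation with values in $A$, so $\Ext^1(\Omega_{\mathcal{X}/A},\OO_{\mathcal{X}})\to T^1_X$ is onto. The connecting map $T^1_X\to T^2_X$ is therefore zero. Dually, the generator of $W(X)$ extends to a section of $\Omega_{\mathcal{X}/A}\otimes\omega_{\mathcal{X}/A}$, which we may take anti-invariant.

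The sheaf $\Omega_{\mathcal{X}/\PP^1_A}$ is flat over $A$. So by lemma \ref{minus} this section lies in $f^*\Omega_{\PP^1}\otimes\omega_{\mathcal{X}/A}$. Hence the nonzero section of $E_1(-1)$ extends to $E_{1,\lambda}(-1)$ modulo $\lambda^2$. This is false, since the obstruction is the class $\lambda$. The claim follows, and $t,s$ are independent coordinates.

Finally take $E_1=\OO(1)\oplus\OO(-1)$, with $\tau$ and $E_2$ general. The quotient line bundle of $E_2$ which kills $\OO(2)\oplus\OO$ has degree $-2+3=1$, so $E_2$ is globally generated. A general curve in $|\OO_Y(3)|$ is then smooth and misses the three nodes of $Y$. It defines a minimal surface of type $(\alpha)$ over a cone.
\end{pf}

\subsection{Surfaces without a genus two pencil}

These surfaces are double planes of du Val (cf. \cite{CFM}, \cite{Bo}). We derive the model we need directly, so as to include all its degenerate forms. Let $\PP=\PP(1,1,2)\subset\PP^3$ be the quadric cone.

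\begin{lemma}\label{duval}
A surface $S$ of type $(\beta)$ is the minimal resolution of a normal surface $X'=\{z^2=f\}\subset\PP(1,1,2,7)$, where $f$ has degree $14$ and does not vanish at the vertex of $\PP$.
\end{lemma}

\begin{pf}
The rulings of the canonical image give pencils $|L_1|,|L_2|$, possibly equal, with $K-L_1-L_2$ effective. Their general members are irreducible, since $S$ is not covered by rational curves. One of them, say $L$, has $KL\le3$. There is no genus $2$ pencil, so the index theorem gives $L^2=1$ and $KL=3$.

Blow up the base point of $|L|$. We get a hyperelliptic fibration of genus $3$, and the exceptional curve is a section fixed pointwise by $\iota$. In the quotient it gives a section of square $-2$, which lies in the smooth locus and is disjoint from the rest of the branch curve. Resolve the quotient and contract all fibre components which miss this section. The result is $\mathbb{F}_2$, and the rest of the branch curve meets a fibre in $7$ points. Contracting the section gives a morphism $S\to\PP$ of degree $2$, and $X'$ is its Stein factorization.
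\end{pf}

Here $\omega_{X'}=\OO(3)$, $K_{X'}^2=9$ and $\chi(\OO_{X'})=7$. So lemma \ref{double} applies with $k=2$: there are two points $o_i$ with $k_i=1$, or one with $k_1=2$. Let $I\subset\OO_\PP$ be the ideal of colength $4$ given at $o_i$ by $(y,x^{2k_i})$. Then $f\in H^0(I^3(14))$.

On each line of the cone $f$ has exactly $7$ zeros. Therefore
\begin{equation}\label{secant}
\hbox{no line of $\PP^3$ meets the scheme $V(I)$ in length $\ge3$.}
\end{equation}
A scheme of length $4$ with this property either spans $\PP^3$ or is the intersection of two conics in a plane. In both cases it is cut out by quadrics, so $I(4)$ is globally generated.

\begin{lemma}\label{two}
$H^1(I^3(14))=0$ and $\dim W(\hat X)\le2$.
\end{lemma}

\begin{pf}
By (\ref{blow}), $Y=\hat X/\iota$ is the blow up of $I$, and it has rational double points. Write $I\OO_Y=\OO_Y(-E)$. Then $-K_Y=\OO(4)-E$ is nef, and the branch divisor $B=\OO(14)-3E$ is Cartier. The divisor $B-K_Y=-4K_Y+\OO(2)$ is nef and big. So $H^1(\OO_Y(B))=0$ by Kawamata--Viehweg, and hence $H^1(I^3(14))=0$. Lemma \ref{plus} gives $W(\hat X)^+=0$; its last hypothesis holds already on the complement of any finite set in $\PP$.

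An element of $W(\hat X)^-$ is the product of the generator of $\omega_{X'}(-3)$ with an invariant twisted $1$-form. The latter descends to a section $\eta$ of $\Omega_\PP(3)$ outside a finite set. By the Euler sequence these sections form a space of dimension $4$. Let $(1:u:v)$ be an affine chart of $\PP$ containing the $o_i$, so that the lines of the cone are $u=\mathrm{const}$. In this chart a basis is
$$du,\qquad u\,du,\qquad dv,\qquad u\,dv-2v\,du .$$

At a general point of the exceptional curve over $o_i$ we have coordinates $x,\bar y$, with $y=x^{2k_i}\bar y$. There the generator of $\omega_{X'}$ has a pole of order $k_i$. So the pull back of $\eta$ to the curve $y=0$ must vanish to order $k_i$ at $o_i$. These are two linear conditions, and we show that they are independent. On the curve $y=0$, parametrized by $x$, the basis gives the vector
$$\psi=(u',\ uu',\ v',\ uv'-2vu')\neq0 .$$

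At two distinct points the vectors $\psi$ are proportional only if $u$ has the same value and $u'=0$ at both. This is excluded by (\ref{secant}). If $k_1=2$, we need $\psi(0)$ and $\psi'(0)$ to be independent. When $u'(0)\ne0$, the first two entries show this. Otherwise $v'(0)\ne0$, and $u''(0)\ne0$ by (\ref{secant}), so the first and third entries show it.
\end{pf}

\begin{prop}\label{beta}
If $X$ is of type $(\beta)$, then $\Def(X)$ is smooth of dimension $38$. The locus $\MM_\beta$ is nonempty and lies in the closure of one irreducible family.
\end{prop}

\begin{pf}
By lemma \ref{two}, (a) and (c), $\dim T^1_X\le38$. We show that $\dim\Def(X)\ge38$.

Deform $I$ near $o_i$ to $(y-g_i(x),\,p_i(x)^2)$, with $p_i$ monic of degree $k_i$ and $\deg g_i<2k_i$. This involves $6$ parameters. The ideals $I^3$ form a flat family of colength $24$, so by lemma \ref{two} the spaces $H^0(I^3(14))$ form a vector bundle of rank $64-24=40$. Over the germ $U$ of its total space at $f$, the construction (\ref{blow}) gives a flat deformation of $\hat X$. Passing to canonical models we get a map $U\to\Def(X)$, with $\dim U=46$.

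Its fibres have dimension $\le8$. Indeed, a surface has only finitely many classes $L$ with $L^2=1$ and $KL=3$. The ring $\bigoplus H^0(nL)$ is the coordinate ring of $X'$, so $L$ determines $f$ up to the $8$-dimensional group of graded automorphisms of the coordinate ring of $\PP$. In turn $f$ determines the $p_i$ and $g_i$ up to finitely many choices. The roots of $p_i$ are abscissae of singular points of $f=0$. Moreover $\partial^2f/\partial y^2$ lies in $I$ and has nonzero $y$-derivative, which determines $g_i$ modulo $p_i^2$. Hence $\dim\Def(X)\ge38$.

At a general point of $U$ the ideal $I$ is supported at two points. The pairs $(I,f)$ of this kind satisfying (\ref{secant}) form a vector bundle over an irreducible variety. For a general such pair $|B|$ is base point free, so $\hat X$ is smooth. It is minimal, since $2K_{\hat X}$ is the pull back of $-K_Y+\OO(2)$, and it has $K^2=9-2$, $p_g=6-2$. By the count above it has at least $38$ moduli, so by the previous propositions it can only be of type $(\beta)$.
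\end{pf}

Propositions \ref{free}, \ref{typeI}, \ref{typeT}, \ref{alpha} and \ref{beta} together prove theorem \ref{main}.

\section{The moduli space}

\noindent{\it Proof of theorem \ref{global}.}
By theorem \ref{main} all Kuranishi spaces are equidimensional, and $\MM_\beta$ is the locus where the dimension is $38$. So it is open and closed, and it is irreducible by proposition \ref{beta}.

Likewise $\MM_T$ is exactly the non reduced locus. It is therefore closed, and locally it is the branch $t=0$. By theorem \ref{ring} and proposition \ref{typeT} it is the image of an open subset of the affine space of monic quartics, so it is irreducible.

Consider a limit of surfaces of type $(\alpha)$. Its canonical image lies in a quadric, by semicontinuity. By (b) it has an involution acting by $-1$ on $H^0(K)$, so its canonical map has even degree. It is not of type $(\beta)$, as $\MM_\beta$ is open. Hence $\MM_\alpha$ is closed. By (b) again, $\MM_\alpha$ is locally contained in the fixed locus of $\iota$. By proposition \ref{alpha} it is irreducible of dimension $36$, so it coincides locally with this fixed locus.

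The local branches of $\MM$ not yet accounted for are the whole Kuranishi space in types (0) and (I), and the branches $s=0$ in theorem \ref{main}. Each is smooth of dimension $36$ and has multiplicity one. Surfaces of type (I) have at most $35$ moduli, so the general point of each of these branches is of type (0). They are therefore exactly the branches of $\MM_0$, which is irreducible by \cite{Ca1}.

This proves 1) and 2). The local equations give the transversality in 3). The two intersections are nonempty by theorem \ref{ring} and proposition \ref{alpha}.
\hfill $\underline{Q.E.D.}$

\begin{rem}
Theorem \ref{main} concerns canonical models. When $K_S$ is ample it describes $\Def(S)$ itself. For instance, a general smooth surface of type (T) has $h^1(\Theta_S)=37$ and $h^2(\Theta_S)=1$, its primary obstruction map vanishes, and yet it has only $36$ moduli. In general $\Def(S)$ is obtained from $\Def(X)$ by the finite base change of Burns and Wahl \cite{BW}.
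\end{rem}

\end{document}
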